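\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newenvironment{defi}{\medskip\noindent{\sc Definition}. }{\par\medskip}
\newenvironment{remk}{\medskip\noindent{\sc Remark}. }{\par\medskip}
\newenvironment{ques}{\medskip\noindent{\sc Question}. }{\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\cl}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\DMI}{\mathrm{DMI}}
\newcommand{\aMI}{\alpha\mathrm{MI}}
\newcommand{\DaMI}{\mathrm{D}\alpha\mathrm{MI}}

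\begin{document}

\title[Non-vanishing Maslov index]{Non-vanishing asymptotic Maslov index for Hamiltonian and dissipative flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnaud, Florio and Roos proved that if a Lagrangian graph has a bounded orbit under a conformally symplectic flow, then its limit set carries an invariant measure with zero asymptotic Maslov index. They used a twist condition to obtain an \emph{ergodic} measure, or a point, with zero index. We show that for flows on $T^*\T^d$ this condition can be dropped if and only if $d=1$ or the flow expands the symplectic form. The main step is the construction of an autonomous Hamiltonian flow on $T^*\T^2$ for which the orbit closure of the zero section is compact and contains no point with zero index. For $d\geq 3$, one can arrange that no ergodic measure on the whole phase space has zero index. We also give dissipative examples over every closed manifold of dimension at least two.
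\end{abstract}

\maketitle

\section{Introduction and Main Results.}\label{Sintro}

Let $M$ be a closed connected manifold of dimension $d$, let $\lambda$ be the tautological $1$-form of $T^*M$ and let $\omega=-d\lambda$. The flow $(\phi_t)$ of a complete smooth vector field $X$ on $T^*M$ is \emph{conformally symplectic with rate $\alpha\in\R$} if $L_X\omega=\alpha\omega$. Hamiltonian flows have rate $0$, and mechanical systems with linear friction have negative rate.

The asymptotic Maslov index $\DMI_\infty(x)$ of a point $x$ goes back to Ruelle \cite{Rue}. When it exists, it is the mean algebraic number of times, per unit of time, that the image by $D\phi_t$ of a Lagrangian subspace at $x$ fails to be transverse to the vertical. The index of a compactly supported invariant probability measure is the integral of $\DMI_\infty$. The definitions are recalled in Section \ref{Sindex}.

Minimizing measures of Tonelli Hamiltonians have zero index. Arnaud, Florio and Roos \cite{AFR} found what remains of this fact without convexity.

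\begin{defi}
A Lagrangian submanifold $\cl\subset T^*M$ is \emph{admissible} for $(\phi_t)$ if it is Hamiltonianly isotopic to the graph of a closed $1$-form and if $\bigcup_{t\geq0}\phi_t(\cl)$ is relatively compact. Its limit set is
$\omega(\cl)=\bigcap_{T\geq 0}\overline{\bigcup_{t\geq T}\phi_t(\cl)}$.
\end{defi}

For a conformally symplectic flow and an admissible $\cl$, they prove the following.
\begin{itemize}
\item[(A)] The set $\omega(\cl)$ carries an invariant probability measure with zero index \cite[Corollary 1.1]{AFR}.
\item[(B)] If the flow twists the vertical, which is a weak form of fiberwise convexity, then some point of $\cl$ has zero index and the measure can be chosen ergodic \cite[Theorems 1.2 and 1.3]{AFR}.
\end{itemize}
They leave open whether an ergodic measure, or a point, with zero index exists without the twist condition. B\'eguin and Rezig Boubaker \cite{BR} had asked the same question for diffeomorphisms of $\T^2$, where the analogue of (A) is due to Matsumoto and Nakayama \cite{MN}. More recently, Arnaud, Su and Zavidovique \cite{ASZ} proved that all orbits of a dissipative flow have zero index when its global attractor is a Lipschitz Lagrangian graph, or a $C^1$ submanifold symplectically isotopic to the zero section.

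Our first result shows that (B) fails without twist in the setting closest to Mather theory, that of autonomous Hamiltonians with two degrees of freedom.

\begin{theorem}\label{Tham}
Let $M=\T^2\times N$, where $N$ is a closed manifold, possibly a point. There exist a smooth compactly supported Hamiltonian $H:T^*M\to\R$ and a compact set $\cK$, invariant under the flow of $H$ and containing the zero section, such that at every point of $\cK$ the asymptotic Maslov index either does not exist or is non-zero.

In particular the zero section is admissible, none of its points has zero index, and its limit set carries no ergodic measure with zero index.
\end{theorem}

Only the germ of $H$ along $\cK$ matters, so one can also ask that $H=\frac12|p|^2$ outside a compact set. With one more degree of freedom, ergodic measures with zero index can be removed from the whole phase space.

\begin{cor}\label{Cglobal}
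Let $M=\T^3\times N$. There exists an autonomous Hamiltonian flow on $T^*M$ for which the zero section is admissible and no recurrent point has zero asymptotic Maslov index. In particular, no ergodic invariant probability measure on $T^*M$ has zero index.
\end{cor}

In the dissipative case a different construction works over every closed surface, and then over every closed manifold of higher dimension.

\begin{theorem}\label{Tdiss}
Let $\dim M\geq2$ and $\alpha<0$. There exists a conformally symplectic flow on $T^*M$ with rate $\alpha$ and with a compact global attractor such that
\begin{itemize}
\item it has finitely many fixed points, which are hyperbolic and have non-zero asymptotic Maslov index;
\item every positive orbit converges to a fixed point.
\end{itemize}
Hence $\DMI_\infty(x)$ exists and is non-zero at every $x\in T^*M$.
\end{theorem}

Over tori, these theorems cover every case in which (B) can fail for a flow.

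\begin{theorem}\label{Tclass}
Let $d\geq1$ and $\alpha\in\R$. The following are equivalent.
\begin{enumerate}
\item For every conformally symplectic flow on $T^*\T^d$ with rate $\alpha$ and every admissible $\cl$, some point of $\cl$ has zero asymptotic Maslov index.
\item For every such flow and every admissible $\cl$, the set $\omega(\cl)$ carries an ergodic measure with zero asymptotic Maslov index.
\item $d=1$ or $\alpha>0$.
\end{enumerate}
\end{theorem}

The two positive cases are the easy part of this statement. The case $d=1$ comes from Poincar\'e--Bendixson theory. The case $\alpha>0$ follows an argument of Arnaud and F\'ejoz \cite{AF}, which rests on a theorem of Shelukhin \cite{She}.

Both counterexamples make orbits turn for a long time in one direction, and then by the same amount in the other. This is the principle of Wilson's plug \cite{Wil} and of its Hamiltonian versions, see \cite{Gin}. A Hamiltonian plug acts on one energy level, whereas a non-invariant Lagrangian submanifold meets an interval of levels. The main task in Theorem \ref{Tham} is to control its orbit on all of them. Some orbits in $\cK$ have no asymptotic index because their return times grow geometrically, as in Bowen's heteroclinic attractor \cite{Tak}.

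We do not settle the following problems. The second one concerns \cite[Corollary 1.2]{AFR}; the proof of Corollary \ref{Cglobal} uses the non-compactness of the phase space.

\begin{ques}
Does Theorem \ref{Tham} hold for every closed manifold of dimension at least two?
\end{ques}

\begin{ques}
For $d\geq2$, does every symplectic flow on $\T^{2d}$ have an ergodic measure with zero asymptotic Maslov index?
\end{ques}

\noindent{\it Organisation of the paper.} Section \ref{Sindex} collects the properties of the index that we need. Theorem \ref{Tham} is proved in Section \ref{Sham} and Theorem \ref{Tdiss} in Section \ref{Sdiss}; these two sections are independent. Corollary \ref{Cglobal} and Theorem \ref{Tclass} are deduced in Section \ref{Sappl}.

\section{Reminders on the Maslov index}\label{Sindex}

We use the angular Maslov index of \cite[Section 5]{AFR}. A Riemannian metric on $M$ determines a compatible almost complex structure on $T^*M$. Let $\Lambda$ be the bundle of Lagrangian subspaces of $T(T^*M)$. For $L\in\Lambda$, let $\Delta(L)\in U(1)$ be the square of the determinant of a unitary map that sends the vertical onto $L$.

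\begin{defi}
The \emph{angular index} $\aMI(\Gamma)$ of a path $\Gamma$ in $\Lambda$ is the variation of the argument of $\Delta\circ\Gamma$, divided by $2\pi$. For a conformally symplectic flow and $L\in\Lambda_x$ we set
\[
\DaMI(L,t)=\aMI\big((D\phi_\tau L)_{\tau\in[0,t]}\big),\qquad
\DMI_\infty(x)=\lim_{t\to+\infty}\frac{\DaMI(L,t)}{t},
\]
whenever the limit exists.
\end{defi}

The angular index differs from the usual intersection index by less than $d$ \cite[Corollary 5.1]{AFR}, so this is the asymptotic index of the introduction. The following properties are classical.
\begin{itemize}
\item[(M1)] The angular index depends continuously on the path, is additive under concatenation, and is an integer on loops.
\item[(M2)] If $L,L'\in\Lambda_x$, then $|\DaMI(L,t)-\DaMI(L',t)|<8d$ for all $t>0$; see \cite[Proposition 5.1]{AFR} and \cite{CGIP}.
\item[(M3)] For a product metric, the angular index is additive under direct sums. For a path of lines in the Euclidean plane, it is the oriented angle swept by the line, divided by $\pi$.
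\end{itemize}
Along a relatively compact orbit, $\DaMI$ changes by a bounded amount if we change the metric or conjugate the flow by a compactly supported Hamiltonian diffeomorphism. Almost every point of an ergodic measure has the same index as the measure.

For a flow on the plane or on the cylinder, (M3) shows that a fixed point has zero index if and only if its eigenvalues are real. By the theorem of turning tangents, a periodic orbit has zero index if and only if it is not contractible.

\begin{lemma}\label{Llimit}
Assume that the positive orbit of $x$ is relatively compact and that all ergodic measures carried by its limit set $\omega(x)$ have the same index $c$. Then $\DMI_\infty(x)=c$.
\end{lemma}

\begin{proof}
We have $\DaMI(L,t)=\int_0^tf(D\phi_\tau L)\,d\tau$ for a continuous function $f$ on $\Lambda$. So every limit value of $\DaMI(L,t)/t$ equals $\int f\,d\nu$ for some invariant probability measure $\nu$ on $\Lambda$ whose projection $\mu$ is carried by $\omega(x)$. By Birkhoff's theorem and (M2), this integral is the index of $\mu$. By ergodic decomposition, it equals $c$.
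\end{proof}

\section{A Hamiltonian plug and proof of Theorem \ref{Tham}}\label{Sham}

We write $T^*\T^2=T^*(\R/\Z)\times\A$ with $\A=(\R/2\pi\Z)\times\R$. The coordinates are $(s,p)$ on the first factor and $x=(q,r)$ on $\A$. For a function $f$ on $\A$, we define $X_f$ by $i_{X_f}(dq\wedge dr)=df$ and denote its flow by $\varphi_f^t$. Variables used as subscripts denote partial derivatives.

\subsection{The plug}
Let $G(\sigma,p)=p^3+\sigma^4p$ and let $u\mapsto P(\sigma,u)$ be the inverse of $p\mapsto G(\sigma,p)$. The function $P$ is continuous and odd in $u$. Away from $(0,0)$ it is smooth, with $P_u>0$. It satisfies $P(\mu\sigma,\mu^6u)=\mu^2P(\sigma,u)$. Hence $P$ and all its $u$-derivatives are $O(\sigma^{-4})$ as $|\sigma|\to\infty$, locally uniformly in $u$, and there is $a>0$ such that
\begin{equation}\label{Earea}
\int_\R P(\sigma,u)\,d\sigma=a\,\mathrm{sign}(u)\sqrt{|u|}.
\end{equation}

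Let $\chi:\R\to[0,1]$ be smooth, supported in $(-\frac1{10},\frac1{10})$ and equal to $1$ on $[-\frac1{20},\frac1{20}]$. The function
\[
\varrho(u)=\int_\R(1-\chi(\sigma))P(\sigma,u)\,d\sigma
\]
is smooth and odd, and $c_0=\min_{[-2,2]}\varrho'$ is positive. Put $s_+=\frac15$, $s_-=\frac25$ and $S_\pm=\{|s-s_\pm|\leq\frac1{20}\}$. Choose smooth functions $\beta_1,\beta_2\geq0$ on $\R/\Z$ with integral $1$, such that $\beta_1$ is supported in $(\frac12,\frac35)$ and $\beta_2$ vanishes exactly on $S_+\cup S_-$. For $s\in[0,1]$ and $E,\kappa\in[-1,1]$, we define
\[
\begin{split}
\Pi(s,E,\kappa)={}&\sum_\pm\chi(s-s_\pm)P(s-s_\pm,E\mp\kappa)\\
&+\beta_1(s)\big(\varrho(E-\kappa)+\varrho(E+\kappa)-c_0E\big)+c_0\beta_2(s)E ,
\end{split}
\]
and we regard $\Pi$ as periodic in $s$. By construction it has the following properties.
\begin{itemize}
\item[(P1)] It is continuous and strictly increasing in $E$, and $\Pi(s,0,0)=0$. It is smooth with $\Pi_E>0$, except where $s=s_\pm$ and $E=\pm\kappa$.
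\item[(P2)] For $s\in S_\pm$, the equation $p=\Pi(s,E,\kappa)$ reads $E=G(s-s_\pm,p)\pm\kappa$.
\item[(P3)] For $s\in[0,\frac1{10}]\cup[\frac35,1]$, it does not depend on $\kappa$.
\item[(P4)] For $|E|<\kappa$, by \eqref{Earea},
\[
J(E,\kappa):=\int_0^1\Pi(s,E,\kappa)\,ds=a\big(\sqrt{\kappa+E}-\sqrt{\kappa-E}\big).
\]
\end{itemize}

\subsection{A cellular flow and a closing map}
Let $g:\A\to[-1,1]$ be smooth, compactly supported and equal to $\sin q\cos r$ for $|r|\leq3$. Consider its four saddle points $(0,\pm\frac\pi2)$ and $(\pi,\pm\frac\pi2)$. We choose a smooth function $k:\A\to[-1,1]$ such that
\begin{itemize}
\item $k=1$ outside the discs of radius $1$ centered at these points;
\item in each of these discs, $k$ is a non-decreasing function of the distance to the center, which vanishes only at distance $\frac12$ and has positive derivative there.
\end{itemize}
Put $\A_+=\{k\geq0\}$ and $B=\{k>0,\ |r|\leq\frac\pi2\}$. For a small parameter $\varepsilon$, define on $\{k>0\}$
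\[
e=\varepsilon e_1,\qquad e_1=k^{3/2}g .
\]
Note that $|e|<k$.

\begin{lemma}\label{Lcells}
Let $\varepsilon>0$. The flow $(\varphi_e^t)$ is complete on $\{k>0\}$ and preserves $B$. Let $x\in B$.
\begin{enumerate}
\item If $g(x)\neq0$, then $x$ is one of the two \emph{centers} $(\pm\frac\pi2,0)$, which are non-degenerate extrema of $e$, or $x$ lies on a contractible periodic orbit.
\item If $g(x)=0$, then $X_e(x)\neq0$, the orbit of $x$ is a straight segment, and $t^{-1}k(\varphi^t_e(x))^{-1/2}$ has a finite positive limit as $t\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along an orbit we have
\begin{equation}\label{Ek}
\frac{d}{dt}k^{-1/2}=-\frac\varepsilon2\,dk(X_g).
\end{equation}
The right-hand side is bounded, which gives completeness. As $e$ vanishes on $\{r=\pm\frac\pi2\}$, the set $B$ is invariant.

In coordinates $(q',r')$ centered at a saddle, $g=\pm\sin q'\sin r'$. Consider a point of $\{k>0\}$ in the corresponding unit disc. If $q'r'\neq0$, the radial derivative of $|e|$ is positive. If $q'r'=0$, then $de=\varepsilon k^{3/2}dg\neq0$. Outside the unit discs $e=\varepsilon g$. So the centers are the only critical points of $e$ in $B$. Each of the two components of $B\cap\{g\neq0\}$ is a disc, and $e$ tends to $0$ at its boundary. This proves (1).

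The set $B\cap\{g=0\}$ consists of open segments whose ends lie on $\{k=0\}$. Each of them is an orbit, and $dk(X_g)<0$ at its terminal end. Then (2) follows from \eqref{Ek}.
\end{proof}

On $\{k>0\}$ we define
\[
T(x)=J_E(e(x),k(x)),\qquad
\Phi_1(x)=\varphi_e^{T(x)}(x),\qquad
\Phi_2(x)=\varphi_k^{-J_\kappa(e(x),k(x))}(x).
\]
The function $T$ is at least $a$ and blows up along $\{k=0\}$. The exponents in $G$ and $e$ were chosen so that the following holds nonetheless.

\begin{lemma}\label{Lclosing}
For small $\varepsilon\geq0$, the maps $\Phi_1$ and $\Phi_2$ extend to diffeomorphisms of $\A_+$ that are smooth in $(\varepsilon,x)$. They are the identity for $\varepsilon=0$ and for large $|r|$. Moreover $R_\varepsilon=\Phi_1\circ\Phi_2^{-1}$ preserves area.
\end{lemma}

\begin{proof}
Put $w=e/k=\varepsilon\sqrt k\,g$. By (P4), at the point $(e,k)$,
\[
J_E=\frac{a}{2\sqrt k}\Big(\frac1{\sqrt{1+w}}+\frac1{\sqrt{1-w}}\Big),\qquad
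J_\kappa=\frac{a}{2\sqrt k}\Big(\frac1{\sqrt{1+w}}-\frac1{\sqrt{1-w}}\Big).
\]
The first bracket is even in $w$ and the second is odd. So there are analytic functions $A_1,A_2$ near $0$ such that
\[
J_E=k^{-1/2}A_1(\varepsilon^2kg^2),\qquad J_\kappa=\varepsilon g\,A_2(\varepsilon^2kg^2).
\]
The second formula extends $\Phi_2$ smoothly to $\A$, and the extension preserves $k$.

Next, $X_e=\varepsilon\sqrt k\,Z$, where $Z=kX_g+\frac32gX_k$ is smooth on $\A$. Put
\[
x(\tau)=\varphi_e^{\tau/\sqrt{k(x)}}(x),\qquad \rho(\tau)=\sqrt{k(x(\tau))/k(x)} .
\]
These functions solve
\[
x'=\varepsilon\rho\,Z(x),\qquad \rho'=\frac\varepsilon2\,\rho^2\,dk(X_g)(x),\qquad x(0)=x,\quad\rho(0)=1 .
\]
This system is smooth on $\A\times\R$. For small $\varepsilon$ its solutions exist on $[0,2a]$, for all $x\in\A$, with $\rho>0$ and $k(x(\tau))=\rho(\tau)^2k(x)$. Since $A_1(0)=a$, the formula $\Phi_1(x)=x\big(A_1(\varepsilon^2k(x)g(x)^2)\big)$ extends $\Phi_1$ smoothly to $\A$, and the extension preserves the sign of $k$.

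Both extensions are the identity for $\varepsilon=0$ and outside the support of $g$. So for small $\varepsilon$ they are diffeomorphisms of $\A$, and they preserve $\A_+$.

Finally, a map $x\mapsto\varphi_f^{\tau(x)}(x)$ pulls $\Omega=dq\wedge dr$ back to $\Omega+d\tau\wedge df$. Hence on $\{k>0\}$
\[
\Phi_1^*\Omega-\Phi_2^*\Omega=dJ_E\wedge de+dJ_\kappa\wedge dk=d\big(d[J(e,k)]\big)=0 .\qedhere
\]
\end{proof}

\subsection{The Hamiltonian and the invariant set}
Let $b:[0,1]\to[0,1]$ be smooth, equal to $0$ on $[0,\frac7{10}]$ and to $1$ on $[\frac9{10},1]$. The isotopy $s\mapsto R_{\varepsilon b(s)}$ of $\A_+$ preserves area. The closed $1$-form dual to its vector field vanishes along the four boundary circles and for large $|r|$, so it is exact. Let $F(s,x)$ be the Hamiltonian of this isotopy, normalized to vanish at $x=(0,0)$. It is smooth in $(\varepsilon,s,x)$ and is zero for $\varepsilon=0$. We extend it smoothly to $(\R/\Z)\times\A$, keeping it zero for $s\notin[\frac7{10},\frac9{10}]$.

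On the open set $\{\Pi(s,-1,k(x))<p+F(s,x)<\Pi(s,1,k(x))\}$, we define $H$ by
\begin{equation}\label{EH}
p+F(s,x)=\Pi\big(s,H(s,p,x),k(x)\big).
\end{equation}
By (P2),
\begin{equation}\label{Esplit}
H=G(s-s_\pm,p)\pm k(x)\qquad\text{for }s\in S_\pm .
\end{equation}
Together with (P1) and the implicit function theorem, this shows that $H$ is smooth. Wherever $\Pi$ is smooth, differentiating \eqref{EH} gives the equations of motion on the level $H=E$:
\begin{equation}\label{Emotion}
\frac{dt}{ds}=\Pi_E(s,E,k(x)),\qquad
\frac{dx}{ds}=X_{F(s,\cdot)}(x)-\Pi_\kappa(s,E,k(x))\,X_k(x).
\end{equation}

For $x\in B$, let $z(x)$ be the point above $x$ with $s=0$ and $H=e(x)$. Let $\cW$ be the union of the orbits of the points $z(x)$, $x\in B$, and put
\[
\cT=\{k=0,\ H=0\}=\{k(x)=0,\ p=-F(s,x)\},\qquad \cK=\cW\cup\cT .
\]

\begin{lemma}\label{Lreturn}
The orbit of $z(x)$ first returns to $\{s=0\}$ at time $T(x)$, at the point $z(\Phi_1(x))$. The set $\cK$ is compact and invariant.
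\end{lemma}

\begin{proof}
We use \eqref{Emotion} with $E=e(x)$. For $s\leq\frac7{10}$ we have $F=0$, so $k$ is constant and larger than $|E|$. By (P3) and (P4), the point $x$ is carried to $\Phi_2(x)$. For $s\geq\frac7{10}$ we have $\Pi_\kappa=0$, so $\Phi_2(x)$ is carried to $R_\varepsilon(\Phi_2(x))=\Phi_1(x)$. The elapsed time is $\int_0^1\Pi_E\,ds=T(x)$. As $e(\Phi_1(x))=e(x)$, the endpoint is $z(\Phi_1(x))$.

Since $\Phi_1(B)=B$ and $T\geq a$, these orbits are complete, and $\cW$ is the union of their first laps. The set $\cT$ is a union of four tori. It is invariant because $X_k$ and $X_{F(s,\cdot)}$ are tangent to $\{k=0\}$. For $c>0$, the laps issued from $B\cap\{k\geq c\}$ form a compact set. When $k(x)\to0$, both $H$ and $k$ tend to $0$ uniformly on the lap issued from $z(x)$. Hence $\cK$ is compact.
\end{proof}

We now multiply $H$ by a cut-off function equal to $1$ near $\cK$. It becomes a smooth compactly supported function on $T^*\T^2$.

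\begin{lemma}\label{Llagr}
For small $\varepsilon$, there is a compactly supported Hamiltonian diffeomorphism $\Psi$ that maps the zero section into $\cW$.
\end{lemma}

\begin{proof}
Near the strip $\{|r|\leq\frac12\}$ we have $k=1$ and $\Phi_2=\mathrm{Id}$. So on this strip $R_\varepsilon$ is the time-one map of the Hamiltonian $J(\varepsilon g,1)$. These Hamiltonians commute for different values of $\varepsilon$, and they vanish at $(0,0)$. Thus, for small $\varepsilon$,
\[
F(s,x)=\frac{\partial}{\partial s}J\big(b(s)\varepsilon g(x),1\big)\qquad\text{for }|r|\leq\tfrac14 .
\]
For $|E|<1$, put
\[
U(s,E)=\int_0^s\Pi(\sigma,E,1)\,d\sigma-J(b(s)E,1).
\]
We have $U(0,E)=U(1,E)=0$, and $U$ is a smooth function on $(\R/\Z)\times(-1,1)$. By \eqref{EH}, for $|r|\leq\frac14$ the equation $H=e(x)$ is equivalent to $p=U_s(s,\varepsilon g(x))$.

Let $\Psi$ be the time-one map of the Hamiltonian $-U(s,\varepsilon g(x))$, cut off far from the zero section. Its flow preserves $s$ and $g$, satisfies $\dot p=U_s$, and moves $x$ by $O(\varepsilon)$. So the image of the zero section consists of points with $r=O(\varepsilon)$ and $H=e(x)$. Follow the $H$-orbit of such a point backwards to $s=0$. By \eqref{Emotion}, $x$ moves by $O(\varepsilon)$ along a level curve of $g$. The orbit therefore reaches a point $z(x')$ with $x'\in B$.
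\end{proof}

\subsection{Computation of the index}
For $x\in B$, let $t_n=t_n(x)$ be the $n$-th return time of $z(x)$ to $\{s=0\}$. By Lemma \ref{Lreturn},
\[
\phi_{t_n}(z(x))=z(\varphi_e^{t_n}(x)).
\]
We show that at these times the two flows also have the same index. Let $B^*$ be $B$ minus the two centers. At $s=0$, the vector $X_H$ lies in the $(s,p)$-plane and depends only on the energy. So for $x\in B^*$ the plane
\[
L(x)=\R X_H(z(x))\oplus\R X_{e_1}(x)
\]
is Lagrangian.

\begin{lemma}\label{Lcompare}
For $x\in B^*$ and $n\geq1$, the number $\DaMI(L(x),t_n)$ equals the angular index of the path of lines $\big(\R X_{e_1}(\varphi^t_e(x))\big)_{t\in[0,t_n]}$.
\end{lemma}

\begin{proof}
It suffices to treat $n=1$. The plane $L(x)$ is tangent to the surface swept by the flow from the image under $z$ of a level curve of $e_1$. The return map preserves this curve, so $D\phi_{T(x)}L(x)=L(\Phi_1(x))$. Thus the two paths
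\[
\big(D\phi_tL(x)\big)_{t\in[0,T(x)]}\qquad\text{and}\qquad\big(L(\varphi_e^t(x))\big)_{t\in[0,T(x)]}
\]
have the same endpoints, and their angular indices differ by an integer. Along the second path the first summand of $L$ is constant. By (M3), it remains to show that this integer is zero.

Both paths are also defined for $\varepsilon=0$, and they depend continuously on $(\varepsilon,x)\in[0,\varepsilon_0]\times B^*$. This set is connected, so the integer is constant. Take $\varepsilon=0$ and $x=(0,0)$. The second path is then constant. Near the orbit of $z(x)$ we have $F=0$ and $k=1$, so $H$ depends only on $(s,p)$. The first path is the sum of a constant line and of the loop of lines $\R X_H$, which is never vertical since $\dot s>0$. Its index is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tham}]
Fix a small $\varepsilon>0$. There are three kinds of orbits in $\cK$.

\smallskip\noindent{\it Orbits in $\cT$.} On $\cT$ we have $\dot s>0$, except on the circles $\{s=s_\pm,\ p=0,\ k=0\}$. So every orbit converges to one of these circles. By \eqref{Esplit} they are periodic orbits. Since the $2$-jet of $G$ vanishes at the origin, the linearized flow along them is $\mathrm{Id}\oplus D\varphi_k^{\pm t}$. The circles $\{k=0\}$ are contractible, so these periodic orbits have non-zero index. By Lemma \ref{Llimit}, so does every point of $\cT$.

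\smallskip\noindent{\it The orbit of $z(x)$ with $g(x)\neq0$.} By Lemma \ref{Lcompare} and (M2), the angular indices on $[0,t_n]$ of $z(x)$ for $(\phi_t)$ and of $x$ for $(\varphi_e^t)$ differ by at most a universal constant, whatever the initial Lagrangian subspaces. By continuity this also holds at the centers. By Lemma \ref{Lcells}(1), the differences $t_{n+1}-t_n$ are bounded and $x$ has non-zero asymptotic index for $(\varphi_e^t)$. So $\DMI_\infty(z(x))$ exists and is non-zero.

\smallskip\noindent{\it The orbit of $z(x)$ with $g(x)=0$.} Its energy is $0$. Put $k_n=k(\varphi_e^{t_n}(x))$. By Lemma \ref{Lcells}(2), there is $c>0$ such that
\[
t_{n+1}-t_n=J_E(0,k_n)=a\,k_n^{-1/2}\sim c\,t_n .
\]
Between $t_n$ and $t_{n+1}$, the orbit crosses $\{s\in S_+\}$ during one interval of time. By \eqref{Earea}, the length of this interval is
\[
\int_{-1/20}^{1/20}P_u(\sigma,-k_n)\,d\sigma=\frac a2\,k_n^{-1/2}+O(1)\sim\frac c2\,t_n .
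\]
During the crossing $H=G+k$, so the linearized flow preserves the field of planes $\R X_G\oplus\R X_k$. The first line is never vertical. The second is tangent to a round circle in $\{k=k_n\}$, and it turns with a constant angular speed that has a non-zero limit as $n\to\infty$. By (M2) and (M3), for any Lagrangian plane $L$ at $z(x)$ and large $n$, the increment of $\DaMI(L,\cdot)$ over the crossing is at least $c't_n$ in absolute value, with $c'>0$. If $\DaMI(L,t)$ were $o(t)$, this increment would be $o(t_{n+1})=o(t_n)$. Hence $z(x)$ does not have zero asymptotic index.

\smallskip
So no point of $\cK$ has zero index. The Hamiltonian $H\circ\Psi$ and the set $\Psi^{-1}(\cK)$ prove the theorem for $\T^2$. For $\T^2\times N$, multiply this Hamiltonian by a compactly supported function on $T^*N$ that equals $1$ near the zero section $0_N$. Near $\Psi^{-1}(\cK)\times0_N$, the new flow is the product of the previous one with the identity, and we conclude by (M3).
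\end{proof}

\begin{remk}
The two periodic orbits in each component of $\cT$ have opposite indices. The half-sum of their measures has zero index and is not ergodic, in agreement with (A).
\end{remk}

\section{Splitting a saddle and proof of Theorem \ref{Tdiss}}\label{Sdiss}

The notation of this section is independent of the previous one. After rescaling time, we may assume that $\alpha=-2$. To a function $H$ on $T^*M$ we associate the vector field
\[
\dot q=H_p,\qquad \dot p=-H_q-2p,
\]
which has rate $-2$. We use the following standard facts, see \cite{Con}.
\begin{itemize}
\item The limit set of a relatively compact positive orbit is connected, and the flow restricted to it is chain transitive.
\item In a compact trapping region, any neighbourhood of the chain recurrent set of a vector field contains all the limit sets of every sufficiently $C^0$-close vector field.
\end{itemize}

\subsection{The local model}
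On $T^*\R^2$ we use positions $(x,\xi)$ and momenta $(y,\eta)$, and we write $z=\xi+i\eta=\sqrt{2I}\,e^{i\theta}$. For $H=h(x,y,I)-\xi\eta$, the equations are
\begin{equation}\label{Emodel}
\dot x=h_y,\qquad\dot y=-h_x-2y,\qquad\dot z=-(1+ih_I)z .
\end{equation}
In particular $\dot I=-2I$ and $\dot\theta=-h_I$. For $h=4xy$, the origin is a saddle with zero index. We replace it by fixed points with non-zero index, in such a way that passing orbits undergo almost no net rotation.

\begin{proposition}\label{Pmodel}
There exist a smooth function $h$ on $\R^2\times[0,\infty)$, equal to $4xy$ outside a compact set, and constants $C,\delta_0>0$ with the following properties.
\begin{enumerate}
\item System \eqref{Emodel} has finitely many fixed points. They are hyperbolic and have non-zero index. Every bounded positive orbit converges to one of them.
\item Let $0<\delta\leq\delta_0$ and consider a solution with $I(0)\geq1$ and $|y(0)|\leq\delta I(0)$. If $x(0)=0$, then $x(t)=0$ for all $t\geq0$. Otherwise, at every $t\geq0$ such that $|x(t)|\geq2$,
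\[
|y(t)|\leq C\delta I(t),\qquad|\theta(t)-\theta(0)|\leq C\delta,\qquad t\leq C+\frac38\log\Big|\frac{x(t)}{x(0)}\Big| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
{\it First step: an invariant hypersurface.} We work in $x\geq0$ and extend the construction by the symmetry $(x,y)\mapsto(-x,-y)$. Put $\bar x=x-1$, $D=\sqrt{\bar x^2+4I}$ and
\[
\cB=\{|\bar x|\leq\tfrac18,\ I\leq\tfrac14\},\qquad\cB'=\{|\bar x|\leq\tfrac14,\ I\leq\tfrac12\}.
\]
Choose smooth functions $\chi(x,I)$ and $\psi(x,I)$ with values in $[0,1]$. We ask that $\chi$ equal $1$ on $\cB'$ and be supported in $\{|\bar x|<\frac12,\ I<1\}$, and that $\psi$ equal $1$ on $\cB$ and be supported in $\{|\bar x|<\frac14,\ I<\frac12\}$. Define
\[
v=\chi\cdot\frac{\bar x-D}2,\qquad u(x,I)=-\int_x^\infty v(x',I)\,dx',\qquad m=2(Iu_I-u),
\]
the last one for $I>0$. The function $v$ is continuous for $I\geq0$, and it is smooth except at the \emph{corner} $(x,I)=(1,0)$. Let $W=\{y=v(x,I)\}$ and
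\[
h^0(x,y)=4\bar xy-5y^2 .
\]

On $\cB'\cap\{I>0\}$ we have $v^2=\bar xv+I$, $v_x=-v/D$ and $v_I=-1/D$. It follows that $h^0(x,v)=-\bar xv-5I$, and that the $x$-derivative of this function is $2(Iv_I-v)=m_x$. So there is a function $\kappa$ such that
\begin{equation}\label{Ematch}
m(x,I)=h^0(x,v(x,I))+\kappa(I)\qquad\text{on }\cB'\cap\{I>0\}.
\end{equation}
For $x>1$, the function $u$ is smooth up to $I=0$ and vanishes there, so $m$ is smooth and $m=O(I^2)$. At $\bar x=\frac14$ we have $v=-I/\bar x+O(I^2)$. Then \eqref{Ematch} shows that $\kappa$ is smooth on $[0,\frac12]$, with $\kappa(I)=4I+O(I^2)$.

At $\bar x=-\frac14$ we have $v=\bar x+I/\bar x+O(I^2)$. Then \eqref{Ematch} shows that $m(\frac34,\cdot)$ is smooth, with $m_I(\frac34,0)=-2$. Integrating $m_x=2(Iv_I-v)$, we see that $m$ is smooth up to $I=0$ for $0\leq x<1$ as well. Since $m_{xI}=2Iv_{II}$ vanishes at $I=0$, we obtain
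\begin{equation}\label{Erates}
m_I(0,0)=-2,\qquad\kappa'(0)=4 .
\end{equation}

We set
\[
h=(1-\psi)\big(m+4x(y-v)\big)+\psi\big(h^0+\kappa(I)\big).
\]
This function is smooth, because $\psi=1$ near the corner. It equals $4xy+m(0,I)$ for $x\leq\frac12$, so its symmetric extension is smooth. It equals $4xy$ for $x\geq\frac32$ and for $I\geq1$. Put $\sigma=y-v$ and $\vartheta=\theta-u_I$. By \eqref{Ematch},
\[
h=m+\sigma b,\qquad b=4x(1-\psi)+\psi\,(4\bar x-5y-5v).
\]
Using $m_x=2(Iv_I-v)$ and $m_I=2Iu_{II}$, system \eqref{Emodel} gives for $I>0$
\begin{equation}\label{Eadapted}
\dot x=b+\sigma b_y,\qquad\dot\sigma=-(2+b_x+b_yv_x)\,\sigma,\qquad\dot\vartheta=-(b_I+b_yv_I)\,\sigma .
\end{equation}
On $W$ we have $b=4x(1-\psi)+\psi(5D-\bar x)$. This is positive except at $x=0$ and at the corner.

\smallskip\noindent{\it Second step: proof of (1).} We multiply $h-4xy$ by a compactly supported function of $y$ that equals $1$ for $|y|\leq3$. As $|v|<2$, nothing changes near $W$.

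All fixed points lie in the plane $z=0$. Those on $W$ are $(x,y)=(0,0)$ and $(\pm1,0)$. At each of them the eigenvalues in the $(x,y)$-plane are $4$ and $-6$, and $h_I\neq0$ by \eqref{Erates}. So they are hyperbolic and have non-zero index.

The other fixed points form a compact set that is disjoint from $W$ and contained in $\{|x|<\frac32\}$. Take a cut-off function of $(x,y,I)$ equal to $1$ near this set and supported in a small neighbourhood of it. Add to $h$ the product of this cut-off with a small linear function $\ell(x,y)+\varpi I$. By Sard's theorem, we can choose $\ell$ so that all the zeros of the planar vector field are non-degenerate. They are then finite in number, and hyperbolic because the trace is $-2$. The term $\varpi I$ does not change the planar field, and it shifts the indices of the fixed points outside $W$ by a non-zero multiple of $\varpi$. We choose $\varpi$ so that none of these indices is zero.

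The planar flow contracts area, so it has no invariant Jordan curve. Hence it has no periodic orbit and no cycle of connections between fixed points. By the Poincar\'e--Bendixson theorem, the fixed points form a Morse decomposition of the set of its bounded orbits. The limit set of a bounded positive orbit of \eqref{Emodel} is a chain transitive subset of the plane, so it is a single fixed point.

\smallskip\noindent{\it Third step: proof of (2).} For a small $\sigma_0>0$, the second step did not modify $h$ on $\{|\sigma|\leq\sigma_0\}\cup\{I\geq1\}$. We follow the solution as long as it stays in this set, and by symmetry we assume that $x(0)\geq0$. The estimates below give $|\sigma|\leq C\delta$ whenever $I\leq1$, so for small $\delta_0$ the solution never leaves the set. Here $C$ denotes various constants that depend only on $h$. We divide the $(x,I)$-quadrant into three regions.

\smallskip
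(a) In $\cA=\{x\leq\frac12\}\cup\{x\geq\frac32\}\cup\{I\geq1\}$, equations \eqref{Eadapted} read $\dot x=4x$, $\dot\sigma=-6\sigma$, $\dot\vartheta=0$. So $|\sigma|/I$ does not increase. This also settles the case $x(0)=0$.

\smallskip
(b) In the complement $\cR$ of $\cA\cup\cB$, the functions $v$ and $b$ have bounded derivatives, and $b\geq\frac12$ on $W$. If $\sigma_0$ is small, then $\dot x\geq\frac14$, so the total time spent in $\cR$ is at most $4$. During that time, by \eqref{Eadapted}, $|\sigma|/I$ is multiplied by at most $C$ and $|\dot\vartheta|\leq C|\sigma|$.

\smallskip
(c) In $\cB$ we have $h=h^0+\kappa(I)$. The coordinates $x_+=\bar x-y$ and $x_-=-y$ satisfy $\dot x_+=4x_+$ and $\dot x_-=-6x_-$. So if $F=x_+x_--I$, the ratio $F/I$ is constant. We have the identities
\[
F=\sigma(\sigma-D),\qquad x_++x_-=D-2\sigma,\qquad(x_++x_-)^2=D^2+4F .
\]
When the solution enters $\cB$ we have $D\geq\frac18$, and $|\sigma|\leq C\delta I$ by (a) and (b). Hence $|F|\leq C\delta I\leq I/2$ and $x_\pm>0$ at that time, and therefore throughout the passage. In particular $\dot x=4x_++6x_->0$. The identities give
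\[
|\sigma|=\frac{2|F|}{D+x_++x_-}\leq C\delta\,\frac ID .
\]
This is at most $C\delta\sqrt I$ in $\cB$, and at most $C\delta I$ at the exit $\bar x=\frac18$. Moreover
\[
|\dot\vartheta|=\frac{10|\sigma|}{D}\leq C\delta\,\frac{x_+x_-}{(x_++x_-)^2}=\frac{C\delta}{10}\,\frac{d}{dt}\Big(\frac{x_+}{x_++x_-}\Big),
\]
so $\vartheta$ varies by at most $C\delta$ in $\cB$.

\smallskip
Since $x$ increases and $I$ decreases, $\cB$ is crossed at most once. We have $\sigma=y$ and $\vartheta=\theta$ both when $I\geq1$ and when $x\geq2$. This proves the first two inequalities.

Let $t_\cA$ be the time spent in $\cA$ up to time $t$. Then $t_\cA\leq\frac14\log(x(t)/x(0))$. At the entrance of $\cB$ we have $I\geq e^{-2(t_\cA+4)}$ and $x_+\geq I/(2x_-)\geq I/C$. As $x_+$ is bounded during the passage and $\dot x_+=4x_+$, the time spent in $\cB$ is at most $\frac12t_\cA+C$. Thus $t\leq\frac32t_\cA+C$, which gives the third inequality.
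\end{proof}

\subsection{A vector field without sources}
We replace each source of a gradient flow by a repelling figure eight.

Let $f:\R^2\to\R$ be a Morse function that equals the square of the norm outside a compact set, and whose critical points are two minima and one saddle at level $0$. The level $\{f=0\}$ is a figure eight. Let $X_f$ be the area-preserving Hamiltonian field of $f$. Near the saddle, take coordinates $(x,\xi)$ in which $f=x\xi$ and the $x$-axis is unstable for $X_f$. With a partition of unity, we glue the following vector fields:
\begin{itemize}
\item $4x\,\partial_x-\xi\,\partial_\xi$ near the saddle;
\item $-\mathrm{Id}$ in Morse coordinates near the minima;
\item $4\,\mathrm{Id}$ near infinity;
\item $X_f+f\nabla f$ elsewhere.
\end{itemize}
For the resulting field $Y_0$, the two loops of the figure eight are homoclinic orbits. Away from the figure eight and the minima, $f^2$ strictly increases along the orbits, since this holds for each of the four fields.

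On $M$, take a gradient-like vector field of a Morse function that is linear and diagonal, with eigenvalues in $\{4,-1\}$, in a chart around each zero. Near a source it reads $(4q',4w)$ on $\R^2\times\R^{d-2}$. We replace it by
\[
\big(\beta(w)Y_0(q')+(1-\beta(w))4q',\ 4w\big),
\]
where $\beta$ is a bump function equal to $1$ near $0$, after a dilation that makes the modification fit in the chart. When $d=2$ there is no variable $w$. We obtain a vector field $Y$ on $M$ with the following properties.
\begin{itemize}
\item[(Y1)] It has finitely many zeros. In a chart around each of them it is linear and diagonal, with eigenvalues in $\{4,-1\}$, at least one of which is $-1$.
\item[(Y2)] Its chain recurrent set consists of the zeros and of finitely many figure eights, near which $Y=(Y_0,4w)$. Its only recurrent points are the zeros.
\end{itemize}

Let $X_0$ be the vector field of rate $-2$ associated with $H_0(q,p)=p\cdot Y(q)$. It projects onto $Y$ and acts linearly on the fibers.

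\begin{lemma}\label{Lattr}
There are a function $V$ on $T^*M$, which is a positive definite quadratic form on each fiber, and $c>0$ such that $dV(X_0)\leq-cV$.
\end{lemma}

\begin{proof}
Take a metric that is Euclidean in the charts of (Y1). Let $\nu(q)$ be the maximum of $\frac d{dt}\log|p|$ over $T_q^*M\setminus\{0\}$. This function is continuous. It equals $-1$ at the zeros of $Y$, where the eigenvalues in the fiber are $-6$ or $-1$. By (Y2), all invariant probability measures of $Y$ are carried by the zeros, so the time averages of $\nu$ converge uniformly to $-1$. Hence there is $T>0$ such that $|p(T)|\leq\frac12|p(0)|$ along every orbit. The function $V=\int_0^T|p(t)|^2dt$ has the required properties.
\end{proof}

So the chain recurrent set of $X_0$ is that of $Y$, seen in the zero section. Moreover, for every compactly supported perturbation of $X_0$, a large sublevel set of $V$ is a trapping region that absorbs all orbits.

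\subsection{Proof of Theorem \ref{Tdiss}}
We perturb $H_0$ near each zero of $Y$, using a small parameter $\varepsilon>0$.

At a zero that is not on a figure eight, let $\xi$ be a coordinate with eigenvalue $-1$ and let $\eta$ be its momentum. We add $\frac\varepsilon2(\xi^2+\eta^2)$ times a cut-off function. For small $\varepsilon$ the zero remains hyperbolic, and it is the only invariant set in a neighbourhood that does not depend on $\varepsilon$. Its linearization is the sum of $\dot z=-(1+i\varepsilon)z$ and of planar systems with real eigenvalues, so its index is non-zero.

At the saddle of a figure eight we have $H_0=4xy-\xi\eta+4w\cdot\zeta$, where $\zeta$ is the momentum of $w$. After a dilation of $(x,\xi)$, this formula holds for $(x,y,z)$ near the box
\[
\cN=\{|x|\leq1,\ |y|\leq1,\ |z|\leq1\}
\]
and $(w,\zeta)$ in a small ball $O$, chosen so that $Y=(Y_0,4w)$ for the corresponding values of $w$. With $h$ given by Proposition \ref{Pmodel}, we add to $H_0$ the function
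\[
\chi_O(w,\zeta)\big(\varepsilon^2h(x/\varepsilon,\,y/\varepsilon,\,I/\varepsilon^2)-4xy\big),
\]
where $\chi_O$ is supported in $O$ and equals $1$ near $0$.

The resulting vector field $X_\varepsilon$ equals $X_0$ outside a fixed compact set. So it is complete and has a compact global attractor. It converges uniformly to $X_0$ as $\varepsilon\to0$.

Let $U\subset T^*\R^2$ be a small neighbourhood of the figure eight, to be chosen below independently of $\varepsilon$. For small $\varepsilon$, every limit set of $X_\varepsilon$ either is one of the zeros treated first, or lies in $U\times O$ for one of the figure eights. In $U\times O$, the derivative of $|w|^2-|\zeta|^2$ is $8|w|^2+12|\zeta|^2$, up to a term $O(\varepsilon^2)$ that is supported where $d\chi_O\neq0$. It is thus positive off the invariant subspace $w=\zeta=0$, and every compact invariant subset of $U\times O$ lies in this subspace. Near the subspace the flow is a product. So we are reduced to the following claim in dimension four:
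\begin{center}
\emph{every positive orbit of $X_\varepsilon$ contained in $U$ converges to a fixed point.}
\end{center}

In $\cN$, the flow is conjugate to \eqref{Emodel} by the dilation of ratio $\varepsilon$. By Proposition \ref{Pmodel}(1), the claim holds for the orbits that eventually stay in $\cN$. We show that there are no others.

The two homoclinic loops of $X_0$ leave $\cN$ at $(x,y,z)=(\pm1,0,0)$ and come back at the two points $(0,0,\pm1)$. Along them we have transition maps from $\{x=\pm1\}$ to $\{|z|=1\}$, which do not depend on $\varepsilon$. Let $\hat x(y,\xi,\eta)$ be the $x$-component of one of these maps. It vanishes at the origin. Its $\xi$-derivative there is non-zero, because on the zero section it is a transition map of $Y_0$. So there is $c>0$ such that
\begin{equation}\label{Econe}
|\hat x|\geq c|z|\qquad\text{whenever }|y|+|\eta|\leq c|\xi|\text{ and }|z|\leq c .
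\end{equation}

Consider a positive orbit in $U$ that does not eventually stay in $\cN$. If $U$ is small, it enters $\cN$ infinitely many times near $(0,0,\pm1)$, and each time it leaves near $(\pm1,0,0)$. Let $x_n$ be its $x$-coordinate at the $n$-th entrance. After the dilation, the entrance point satisfies the hypotheses of Proposition \ref{Pmodel}(2) with $\delta=2\varepsilon$. Hence $x_n\neq0$, and at the following exit
\[
|y|\leq C|z|^2,\qquad|\theta_{\rm exit}-\theta_{\rm entrance}|\leq2C\varepsilon,\qquad|z|\geq e^{-C}|x_n|^{3/8}.
\]
The last inequality holds because $|z|=e^{-t}$, where $t$ is the time spent in $\cN$.

The constants $c$ and $C$ depend neither on $U$ nor on $\varepsilon$. If $U$ is small, then $\theta_{\rm entrance}$ is close to $\pi\Z$ and $|z|$ is small at the exit. So if $U$ and then $\varepsilon$ are small enough, the exit point satisfies the conditions in \eqref{Econe}, and
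\[
|x_{n+1}|\geq c\,e^{-C}|x_n|^{3/8}\geq2|x_n|\qquad\text{for all }n .
\]
This contradicts $|x_n|\leq1$ and proves the claim.

Thus every positive orbit of $X_\varepsilon$ converges to a fixed point. The fixed points are the zeros treated first and those of Proposition \ref{Pmodel}. At the latter, the variables $(w,\zeta)$ add only planar saddles, which do not change the index. The last assertion of the theorem follows from Lemma \ref{Llimit}. \qed

\section{Applications and proofs of the remaining statements}\label{Sappl}

\subsection{Proof of Corollary \ref{Cglobal}}
Let $H$ and $\cK\subset T^*\T^2$ be given by Theorem \ref{Tham}. Take a smooth non-negative function on $T^*\T^2$ that vanishes exactly on $\cK$ and is constant outside a compact set, and let $Q$ be its square. Let $(\theta,\rho)$ be the coordinates on $T^*(\R/2\pi\Z)$ and put $a(\rho)=2+\arctan\rho$. On $T^*(\T^3\times N)$ we consider
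\[
\widetilde H=H+Q\,a(\rho)\sin\theta .
\]
Its vector field is bounded, hence complete. The $2$-jet of $Q$ vanishes along $\cK$. So the set $\{Q=0\}=\cK\times T^*(\T\times N)$ is invariant, and along it the flow and its differential are those of $H$ times the identity. Hence the zero section is admissible, and no point of $\{Q=0\}$ has zero index.

Along any orbit,
\[
\frac d{dt}\big(-a(\rho)\cos\theta\big)=Q\,a(\rho)\,a'(\rho),
\]
which is positive off $\{Q=0\}$. So all recurrent points lie in $\{Q=0\}$. The statement on measures follows from Poincar\'e's recurrence theorem. \qed

\subsection{Proof of Theorem \ref{Tclass}}
If $d\geq2$ and $\alpha\leq0$, then (1) and (2) fail by Theorems \ref{Tham} and \ref{Tdiss}. We prove both of them in the other cases. Let $\cl$ be admissible.

\smallskip\noindent{\it The case $\alpha>0$.} Following \cite{AF}, we show that $\cl$ is invariant. After a vertical translation by a closed form, we may assume that $\cl$ is Hamiltonianly isotopic to the zero section. The form $\beta=i_X\omega+\alpha\lambda$ is closed, and $L_X\lambda=\alpha\lambda-\beta+d(\lambda(X))$. So the Liouville class of $\phi_t(\cl)$ is
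\[
c(t)=\alpha^{-1}(1-e^{\alpha t})[\beta]\in H^1(\T^d,\R)=\R^d .
\]
The translates $\phi_t(\cl)-c(t)$ form an exact Lagrangian isotopy. They are therefore Hamiltonianly isotopic to the zero section, and so they meet it \cite{LS}. As $\cl$ is admissible, $c(t)$ is bounded for $t\geq0$. Thus $[\beta]=0$, and $\phi_t$ is the composition of a Hamiltonian diffeomorphism with the fiberwise dilation by $e^{\alpha t}$.

Let $\gamma$ be Viterbo's distance \cite{Vit} on the set of Lagrangian submanifolds that are Hamiltonianly isotopic to the zero section. It is invariant under Hamiltonian diffeomorphisms and homogeneous under fiberwise dilations. Hence
\[
\gamma\big(\phi_t(\cl),\phi_{t+s}(\cl)\big)=e^{\alpha t}\,\gamma\big(\cl,\phi_s(\cl)\big)\qquad\text{for all }s,t\geq0 .
\]
By Shelukhin's theorem \cite{She}, $\gamma$ is bounded on the pairs of such submanifolds that lie in a given compact subset of $T^*\T^d$. Letting $t\to+\infty$, we get $\phi_s(\cl)=\cl$ for all $s\geq0$.

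The map $x\in\cl\mapsto\Delta(T_x\cl)$ is homotopic to a constant, as it is for the zero section. Since $D\phi_t(T_x\cl)=T_{\phi_t(x)}\cl$, the function $\DaMI(T_x\cl,\cdot)$ is bounded. So all the points of $\cl=\omega(\cl)$, and all its ergodic measures, have zero index.

\smallskip\noindent{\it The case $d=1$, $\alpha\leq0$.} By the Poincar\'e--Bendixson theorem, every compactly supported ergodic measure is carried by a fixed point or a periodic orbit. Call such an orbit \emph{rotating} if its index is non-zero, that is, if it is a fixed point with non-real eigenvalues or a contractible periodic orbit. By Lemma \ref{Llimit}, it suffices to find $x\in\cl$ such that $\omega(x)$ contains no rotating orbit. Assume that there is no such point.

If $\alpha<0$, area is contracted, so the rotating orbits are attracting fixed points. Their basins are disjoint open discs and they cover $\cl$. By connectedness, $\cl$ lies in one of them.

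If $\alpha=0$, the flow is Hamiltonian near each rotating orbit, and all nearby orbits are periodic and contractible. So every $x\in\cl$ lies on a rotating orbit, and hence in an open disc bounded by a periodic orbit. Two such discs are nested or disjoint. By compactness and connectedness, $\cl$ lies in one of them.

In both cases $\cl$ is contractible in the cylinder. This is impossible for a curve isotopic to a graph. \qed

\end{document}
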